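\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mv}[1]{\xrightarrow{\ (#1)\ }}

\begin{document}
\title[Knots that are their own symbionts]{Unknotting number and connected sums: Knots that are their own symbionts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that unknotting number can fail to be additive when a knot is summed
with itself: there is a 13-crossing two-bridge knot $K$ with $u(K)=4$ and
$u(K\#K)\leq 7$. It belongs to an infinite family of symbionts of $4_1$, any
two of which are symbionts of each other in either mirroring. We also give
infinitely many symbionts of $5_1$ with unknotting number $2$, beginning with
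$9_{20}$. The proofs use no computer calculation.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}


The \emph{unknotting number} $u(K)$ of a knot $K\subset S^3$ is the least
number of crossing changes that turn $K$ into the unknot, with isotopies
allowed in between. Treating the summands one at a time gives
$u(K\#K')\leq u(K)+u(K')$, and equality was expected for many decades.
Brittenham and Hermiller \cite{bh25} refuted this by proving that
$u(7_1\#\overline{7_1})\leq 5$, where the bar denotes the mirror image. In
\cite{bh26} they called $K$ and $K'$ \emph{symbionts} when
$u(K\#K')<u(K)+u(K')$. They showed there that $9_{10}$ is a symbiont of $4_1$,
and that $8_2$, suitably mirrored, is a symbiont of $5_1$.

Dranowski, Kabkov and Tubbenhauer have since extended the pair
$\{4_1,9_{10}\}$ to infinite families of two-bridge and Montesinos symbionts of
$4_1$, all with unknotting number $3$ \cite{dkt1}. They have also found
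infinitely many symbionts of the trefoil \cite{dkt2}. Other short unknotting
sequences for the pairs of \cite{bh26} appear in \cite{dhjm}.

To our knowledge, none of this work produces a knot that is its own symbiont.
A mirror image can cancel invariants of $K$, as $\overline{7_1}$ cancels the
signature of $7_1$, but a second copy of $K$ cannot. If an additive lower bound
for $u$ is sharp on $K$, then $u(K\#K)=2u(K)$. The signature and the
Ozsv\'ath--Szab\'o invariant $\tau$ are such bounds, so this applies to all
torus knots. In this paper we show that $u(K\#K)<2u(K)$ does occur.

For $m\geq 0$ let $K_m$ be the two-bridge knot with fraction
\[
2m+\cfrac{1}{3+\cfrac{1}{2+\cfrac12}}\;=\;\frac{34m+5}{17}.
\]
Thus $K_0=4_1$, and for $m\geq1$ the knot $K_m$ is prime and alternating, with
$2m+7$ crossings.

\begin{theorem}\label{thm:four}
For every $m\geq 3$, the knot $K_m$ satisfies $u(K_m)=m+1$ and
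$u(4_1\#K_m)\leq m+1$.
\end{theorem}

What distinguishes these symbionts of $4_1$ is that $4_1$ itself lies on one of
their minimal unknotting sequences. One copy of $K_m$ can therefore supply the
figure-eight knot which a second copy absorbs. This gives our main result.

\begin{theorem}\label{thm:self}
For all $m,n\geq 3$, and for every choice of mirroring of the summands,
\[
u(K_m\#K_n)\leq m+n+1<m+n+2=u(K_m)+u(K_n).
\]
In particular, the 13-crossing knot $K=K_3$ satisfies $u(K)=4$ and
$u(K\#K)\leq 7$.
\end{theorem}

It follows that the stable unknotting number, the limit of $u(\#_nK)/n$, can be
strictly less than $u(K)$; see Corollary~\ref{cor:stable}.

We also strengthen the result of \cite{bh26} on $5_1$. As far as we know, $8_2$
was the only known symbiont of $5_1$ with unknotting number $2$. On the basis
of their searches, Brittenham and Hermiller suggested that there might be no
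other with at most 10 crossings. For $k\geq0$ let $J_k$ be the two-bridge knot
with fraction $(112k+41)/112$, up to mirroring. The knot $J_0$ is $9_{20}$.

\begin{theorem}\label{thm:five}
For every $k\geq0$ we have $u(J_k)=2$ and $|\sigma(J_k)|=4$. If the summands are
mirrored so that $\sigma(5_1\#J_k)=0$, then
\[
u(5_1\#J_k)\leq 3<4=u(5_1)+u(J_k).
\]
Moreover $u(5_1\#J_k)=3$ whenever $k\equiv 2\pmod{25}$.
\end{theorem}

We do not settle the conjecture of \cite{bh26} that every non-trivial knot has a
symbiont. In particular, we exhibit no new knot with unknotting number one that
has a symbiont.

The upper bounds come from one family of diagrams, whose Tait graph is a
tetrahedron with a rational tangle on each edge. We obtained this family by
studying the diagrams in \cite{bh26}, and the decisive crossing change in each
of our sequences is adapted from theirs. For Theorem~\ref{thm:four} we make it
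in the opposite direction, and follow it with two further changes. The idea of
letting a rational tangle vary in those examples is due to \cite{dkt1,dkt2}.
For Theorem~\ref{thm:five} the last crossing change also differs from the one in
\cite{bh26}. The lower bound for $u(K_m)$ combines a theorem of Owens
\cite{ow08} with Donaldson's theorem, as in \cite{dkt1,dkt2}.

Section~\ref{sec:proofs} contains the proofs, except for the computation of
$u(K_m)$, which is in Section~\ref{sec:km}. Section~\ref{sec:further} enlarges
the set of examples, Section~\ref{sec:open} lists open problems, and
Section~\ref{sec:verify} gives numerical checks.


\section{Proofs of the Theorems}\label{sec:proofs}


We describe diagrams by labelled Tait graphs, whose labels behave like
electrical conductances \cite{gk93}. Let $G$ be a connected graph in $S^2$ with
edges labelled in $\Q\cup\{\infty\}$. Form the medial graph, and shade the
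regions that contain vertices of $G$. Replace the 4-valent vertex lying on an
edge labelled $x$ by Conway's rational tangle $[x]$, with its top and bottom
facing the shaded regions. A rational tangle is unchanged by a half turn about
any coordinate axis, so this defines a link $L(G)$ without ambiguity.

A single edge labelled $x$ gives the numerator closure $N(x)$ of $[x]$.
Attaching a pendant edge labelled $x$ to a graph takes the connected sum with
$N(x)$. Two vertices joined by edges labelled $x$ and $y$ give the numerator
closure of $[x]+[y]$, which we write as $N(x,y)$. For fractions in lowest terms
and up to mirroring,
\begin{equation}\label{eq:twobridge}
N\Bigl(\frac ab,\frac cd\Bigr)=N\Bigl(\frac{ad+bc}{a'd+b'c}\Bigr),
\qquad\text{where } ab'-a'b=\pm1;
\end{equation}
see \cite{es90}. In particular this link is the unknot when $ad+bc=\pm1$.

The following moves and their inverses preserve $L(G)$. Here $n\in\Z$ and
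$\epsilon=\pm1$.

\begin{enumerate}
\item[(M1)] Delete an edge labelled $0$, or contract an edge labelled $\infty$.
\item[(M2)] Replace two edges labelled $x$ and $n$ that bound a bigon by one
edge labelled $x+n$.
\item[(M3)] Replace two edges labelled $x$ and $1/n$ that meet at a vertex of
degree two by one edge labelled $y$, where $1/y=1/x+n$.
\item[(M4)] Replace a vertex of degree three, joined to $P,Q,R$ by edges
labelled $\epsilon,-\epsilon,z$ respectively, by a triangular face whose sides
$PR,QR,PQ$ are labelled $\epsilon,-\epsilon,-1/z$.
\end{enumerate}

The first three moves express the definition of a rational tangle. In (M4), the
strand joining the crossings $\epsilon$ and $-\epsilon$ lies over both of them
or under both of them, and we slide it across $[z]$. This exchanges the shaded
and unshaded sides of the tangle, which turns the label $z$ into $-1/z$. For
$z=\pm1$ it is the third Reidemeister move.

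By (M2) and (M3) we may split a single crossing off any edge. Hence
\begin{equation}\label{eq:change}
\text{adding $\pm2$ to a label $x$, or to its reciprocal $1/x$, is one crossing change.}
\end{equation}

Write $\Gamma(x_{12},x_{13},x_{14},x_{23},x_{24},x_{34})$ for the link of the
complete graph on the vertices $1,2,3,4$ in which the edge $ij$ has label
$x_{ij}=x_{ji}$. Nearly all of our isotopies are instances of one move.

\begin{lemma}\label{lem:move}
Let $\{i,j,k,l\}=\{1,2,3,4\}$, and suppose that $x_{ij}=\epsilon=\pm1$. The link
$\Gamma$ is unchanged if we keep $x_{jl}$ and $x_{kl}$ and replace the other
four labels by
\[
x'_{ij}=-\frac1{x_{ik}},\qquad x'_{ik}=-\epsilon,\qquad
x'_{jk}=x_{jk}+\epsilon,\qquad \frac1{x'_{il}}=\frac1{x_{il}}+\epsilon .
\]
\end{lemma}

\begin{proof}
Use (M2) to split the edge $jk$ into edges labelled $x_{jk}+\epsilon$ and
$-\epsilon$, with the second on the face $ijk$. The inverse of (M4) replaces
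this face by a new vertex, joined to $i,k,j$ by edges labelled
$\epsilon,-\epsilon,-1/x_{ik}$. Now $i$ has degree two. Remove it by (M3), and
give its name to the new vertex.
\end{proof}

We denote this move by an arrow marked $(i,j,k)$. The next lemma links these
diagrams with connected sums.

\begin{lemma}\label{lem:sum}
For rational numbers $t$, $s>0$ and $r<1$, one crossing change turns
\[
N\Bigl(\frac{1+2s}{1+s}\Bigr)\,\#\,N(t,r-1)
\qquad\text{into}\qquad
\Gamma\bigl(t,s,\tfrac12,r,-1,\tfrac12\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:move},
\begin{align*}
\Gamma\bigl(t,s,\tfrac12,r,-1,\tfrac12\bigr)
&\mv{4,2,3}\Gamma\bigl(t,\,s,\,1,\,r-1,\,-2,\,1\bigr)\\
&\mv{3,4,2}\Gamma\bigl(t,\,\tfrac{s}{1+s},\,1,\,-1,\,-1,\,\tfrac1{1-r}\bigr)\\
&\mv{4,2,3}\Gamma\bigl(t,\,\tfrac{s}{1+s},\,\infty,\,-2,\,r-1,\,1\bigr).
\end{align*}
Contract the edge $14$ and apply (M2). Then $1$ and $2$ are joined by two edges
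labelled $t$ and $r-1$, the edge $13$ has label $(1+2s)/(1+s)$, and the edge
$23$ has label $-2$. One crossing change makes this last label $0$. Deleting the
edge $23$ leaves $13$ as a pendant edge, which gives the connected sum.
\end{proof}

\smallskip

\begin{proof}[Proof of Theorem \ref{thm:four}]
The equality $u(K_m)=m+1$ is Theorem~\ref{thm:km} below. For the upper bound, we
first show that for every $t\in\Q$,
\begin{equation}\label{eq:four}
\text{four crossing changes turn }\ 4_1\#N(t-3)\ \text{ into }\ N\bigl(t+3,\tfrac27\bigr).
\end{equation}

\emph{First change.} Apply Lemma~\ref{lem:sum} with $s=2$ and $r=-2$. Since
$N(5/3)=4_1$ and $N(t,-3)=N(t-3)$, we reach
$\Gamma(t,2,\frac12,-2,-1,\frac12)$.

\emph{Second change.} Switch the crossing $x_{24}$ from $-1$ to $1$. By
Lemma~\ref{lem:move},
\begin{align*}
\Gamma\bigl(t,2,\tfrac12,-2,1,\tfrac12\bigr)
&\mv{4,2,3}\Gamma\bigl(t,\,2,\,\tfrac13,\,-1,\,-2,\,-1\bigr)\\
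&\mv{4,3,1}\Gamma\bigl(t,\,1,\,1,\,-1,\,-\tfrac23,\,-3\bigr)\\
&\mv{3,2,4}\Gamma\bigl(t,\,\infty,\,1,\,\tfrac13,\,-\tfrac53,\,1\bigr).
\end{align*}
Contract the edge $13$ and apply (M2). Now $1$ and $2$ are joined by two edges
labelled $t$ and $\frac13$, the edge $14$ has label $2$, and the edge $24$ has
label $-\frac53$.

\emph{Third change.} Split the edge labelled $\frac13$ into parallel edges
labelled $1$ and $-\frac23$. Adding $2$ to the reciprocal of $-\frac23$ turns
that label into $2$. The three edges labelled $t,1,2$ then merge into one edge
labelled $t+3$.

\emph{Fourth change.} Add $2$ to the label $-\frac53$. The two edges at the
vertex $4$ now have labels $2$ and $\frac13$, and (M3) merges them into one edge
labelled $\frac27$. This proves \eqref{eq:four}.

Take $t=-56/17$. Then $N(t-3)=N(-107/17)$ is $K_3$ up to mirroring, and
$N(t+3,\frac27)=N(-\frac5{17},\frac27)$ is the unknot because
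$-5\cdot7+17\cdot2=-1$. Since $4_1$ is amphichiral, $u(4_1\#K_3)\leq4$ in either
mirroring. Finally $K_m=N(2m+\frac5{17})$, so by \eqref{eq:change} one crossing
change turns $K_m$ into $K_{m-1}$. Therefore $u(4_1\#K_m)\leq(m-3)+4=m+1$.
\end{proof}

Run backwards, the second crossing change recovers \cite[Theorem~1.1]{bh26}.
Indeed, turning the label $2$ on the edge $14$ into $0$ gives
$4_1\#N(t,\frac13)$. At the other end, turning the label $\frac53$ in the proof
of Lemma~\ref{lem:sum} into $-\frac13$ gives $N(t-3,-\frac27)$. For
$t=\frac{10}3$ these knots are $4_1\#9_{10}$ and the unknot.

\smallskip

\begin{proof}[Proof of Theorem \ref{thm:self}]
As we have just seen, $n$ crossing changes turn $K_n$ into $K_0=4_1$. The same
is true of $\overline{K_n}$, since $4_1$ is amphichiral. Making these changes in
the second summand and applying Theorem~\ref{thm:four} gives
\[
u(K_m\#K_n)\leq n+u(K_m\#4_1)\leq n+m+1,
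\]
for every mirroring. By Theorem~\ref{thm:four}, $u(K_m)+u(K_n)=m+n+2$.
\end{proof}

\smallskip

For the remaining proofs we recall how to find the signature of a two-bridge
knot. Put $[a_1,\dots,a_n]=a_1-1/[a_2,\dots,a_n]$, and suppose that
$p/q=[a_1,\dots,a_n]$ with $p$ odd and every $a_i$ even. One of the two mirror
images $H$ of $N(p/q)$ bounds a linear plumbing of annuli whose double branched
cover, after pushing into $B^4$, is the linear plumbing of disk bundles with
weights $a_1,\dots,a_n$. The oriented double branched cover $\Sigma(H)$ is then
$p/q$-surgery on the unknot, and $\sigma(H)$ is the signature of the plumbing.
This is the number of positive terms minus the number of negative terms among
the tails $[a_i,\dots,a_n]$. Our sign conventions are those of \cite{ow08}. We
also use the bound $|\sigma(K)|\leq2u(K)$ \cite{mu65}.

\begin{proof}[Proof of Theorem \ref{thm:five}]
Put
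\[
t=-\frac{11k+4}{30k+11},\qquad p=112k+41 .
\]
By \eqref{eq:twobridge}, $N(t,-\frac32)$ is $N(p/(41k+15))$ up to mirroring.
Since $112(41k+15)=41p-1$, we may take $J_k=N(t,-\frac32)$.

We first find $u(J_k)$. We have
\[
\frac p{112}=
\begin{cases}
[k,-2,2,2,2,-2,2,2] & \text{for $k$ even},\\
[k+1,2,2,-2,2,2,2,-2] & \text{for $k$ odd}.
\end{cases}
\]
In each case exactly two of the eight tails are negative. So $|\sigma(J_k)|=4$
and $u(J_k)\geq2$. One crossing change turns $J_k$ into $N(t,\frac12)$. Next,
\[
\frac{11}{30}=\cfrac1{2+\cfrac1{1+\cfrac1{2+\cfrac1{3/2}}}}\ ,
\]
and replacing $3/2$ by $-1/2$ here gives $\frac12$. So a second crossing change
turns $N(t,\frac12)$ into $N(t,\frac{11}{30})$. This is the unknot, because
$-30(11k+4)+11(30k+11)=1$. Hence $u(J_k)=2$.

Now we unknot the sum. Lemma~\ref{lem:sum}, with $s=\frac13$ and $r=-\frac12$,
turns $N(5/4)\#J_k$ into $\Gamma(t,\frac13,\frac12,-\frac12,-1,\frac12)$ by one
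crossing change, and $N(5/4)$ is $5_1$. The second change switches $x_{24}$ to
$1$. Writing $t'=t/(1+t)$, we have
\begin{align*}
\Gamma\bigl(t,\tfrac13,\tfrac12,-\tfrac12,1,\tfrac12\bigr)
&\mv{4,2,3}\Gamma\bigl(t,\,\tfrac13,\,\tfrac13,\,\tfrac12,\,-2,\,-1\bigr)\\
&\mv{3,4,2}\Gamma\bigl(t,\,\tfrac12,\,\tfrac13,\,1,\,-3,\,-2\bigr)\\
&\mv{2,3,4}\Gamma\bigl(t',\,\tfrac12,\,\tfrac13,\,\tfrac13,\,-1,\,-1\bigr)\\
&\mv{3,4,2}\Gamma\bigl(t',\,1,\,\tfrac13,\,1,\,-2,\,-3\bigr).
\end{align*}
The third change turns $x_{24}=-2$ into $0$. Delete that edge, and remove the
vertices $2$ and $4$ by (M3). Three edges join $1$ to $3$, with labels
$t/(1+2t)$, $1$ and $\frac38$. The resulting knot is
\[
N\Bigl(\frac t{1+2t},\frac{11}8\Bigr)=N\Bigl(-\frac{11k+4}{8k+3},\frac{11}8\Bigr),
\]
which is the unknot because $-8(11k+4)+11(8k+3)=1$. So $u(N(5/4)\#J_k)\leq3$.
The signature of this sum is $0$ or $\pm8$, and the bound just proved rules out
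$\pm8$. Thus we have treated the mirroring in the statement.

Finally let $k\equiv2\pmod{25}$, so that $p=5\rho$ with $\rho$ prime to $5$. We
use a linking form argument of the kind found in \cite{st04}. The double
branched cover $Y$ of $5_1\#J_k$ is $L(5,\pm1)\#L(5\rho,\pm112)$. The elements of
$H_1(Y)$ killed by $5$ form a group $(\Z/5)^2$, on which the linking form is
$\frac15\operatorname{diag}(\pm1,\pm112\rho)$. Since $H_1(Y)$ is not cyclic, the
unknotting number is at least $2$. Suppose that it equals $2$.

By \cite[Lemma~3.1]{ow08}, $Y$ is then surgery on a two-component link with
linking matrix $\frac12Q$, where $Q$ is integral and congruent to the identity
modulo $2$. The matrix $Q$ presents $H_1(Y)$, and the linking form is
$-2Q^{-1}$. As $H_1(Y)$ has rank two modulo $5$, we have $Q=5Q'$ with $Q'$
integral and $\det Q'=\pm\rho$. The columns of $Q'$ are a basis for the elements
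killed by $5$, and in this basis the linking form is $-\frac25Q'$. Comparing
discriminants, $\pm4\rho$ and $\pm112\rho$ differ by a square factor modulo $5$.
But $-1$ and $4$ are squares modulo $5$ and $112$ is not. This contradiction
shows that $u(5_1\#J_k)=3$.
\end{proof}


\section{The unknotting number of $K_m$ and its consequences}\label{sec:km}


The signature gives only $u(K_m)\geq m$. To improve on it we use the following
form of a result of Owens \cite[Theorem~3 and Lemma~2.2]{ow08}.

\begin{theorem}[Owens]\label{thm:owens}
Let $H$ be a knot with $\sigma(H)=2m>0$ and $u(H)=m$. Then $\Sigma(H)$ bounds a
smooth simply connected 4-manifold $W$ whose intersection form is positive
definite and even, of rank $2m$ and determinant $\det H$. Moreover $H_2(W)$ has
a basis that contains $m$ pairwise orthogonal classes $y_1,\dots,y_m$ of square
$2$.
\end{theorem}

In the notation of \cite{ow08}, all $m$ crossings that are changed must be
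negative. Every diagonal entry $2m_i-1$ of the matrix $Q$ is then congruent to
$3$ modulo $4$. The diagonal entries of the intersection form are the numbers
$m_i$ and $2$, so the form is even.

\begin{theorem}\label{thm:km}
For every $m\geq1$ we have $|\sigma(K_m)|=2m$ and $u(K_m)=m+1$.
\end{theorem}

\begin{proof}
Since $m$ crossing changes turn $K_m$ into $4_1$, we have $u(K_m)\leq m+1$. Put
$p=34m+5$. Then
\[
\frac p{p-17}=[\,\underbrace{2,\dots,2}_{2m-1},4,-2,2\,],
\qquad
\frac p{17}=[2m+1,2,2,4,2].
\]
Exactly one of the $2m+2$ tails of the first expansion is negative. So one
mirror image $H$ of $K_m$ has $\sigma(H)=2m$, and $\Sigma(H)$ is
$p/(p-17)$-surgery on the unknot. Consequently $-\Sigma(H)$ is $p/17$-surgery on
the unknot, and it bounds the positive definite linear plumbing $X$ given by the
second expansion. Choose a basis $v_1,\dots,v_5$ of $H_2(X)$ with squares
$2m+1,2,2,4,2$, in which $v_i\cdot v_{i+1}=-1$ and the other products vanish.

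Suppose that $u(H)=m$, and let $W$ be given by Theorem~\ref{thm:owens}. By
Donaldson's theorem \cite{do83}, the closed manifold $X\cup W$ has intersection
form the standard lattice $\Z^{2m+5}$. The sublattice $H_2(X)\oplus H_2(W)$ has
full rank and determinant $p^2$, so its index is the odd number $p$.

We first locate the vectors of square $2$, by the argument of \cite{dkt2}. Since
the index is odd, the vectors $v_2,v_3,v_5,y_1,\dots,y_m$ are linearly
independent modulo $2$. Each has two non-zero coordinates, and no two have the
same support. Hence $v_2$ and $v_3$ share one coordinate, and all other pairs
have disjoint supports. Together they occupy $3+2+2m$ coordinates, which is all
of them. So there is an orthonormal basis
$e_1,\dots,e_5,f_1,g_1,\dots,f_m,g_m$ with
\[
v_2=e_1-e_2,\qquad v_3=e_2-e_3,\qquad v_5=e_4-e_5,\qquad y_j=f_j-g_j .
\]

The products of $v_4$ with these vectors show that
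\[
v_4=a(e_1+e_2)+(a+1)e_3+be_4+(b+1)e_5+\sum_jc_j(f_j+g_j)
\]
for some integers $a,b,c_j$. Therefore
\[
4=\bigl(2a^2+(a+1)^2\bigr)+\bigl(b^2+(b+1)^2\bigr)+2\sum_jc_j^2 .
\]
The second term is $1$ or at least $5$, so it is $1$. The first term is then odd
and at most $3$, which forces $a=0$. Thus for some $j$,
\begin{equation}\label{eq:v4}
v_4=e_3+e\pm(f_j+g_j),\qquad\text{where $e=e_5$ or $e=-e_4$.}
\end{equation}

Now consider $w=v_1+v_3+v_5$. Its products with $v_1,\dots,v_5$ are
$2m+1,-2,2,-2,2$, and it is orthogonal to the even lattice $H_2(W)$. So
$w\cdot z\equiv z\cdot z\pmod 2$ for all $z\in H_2(X)\oplus H_2(W)$. Since the
index is odd, the same holds for all $z\in\Z^{2m+5}$. Every coordinate of $w$ is
therefore odd. As $w\cdot w=2m+5$, every coordinate is $\pm1$.

From $w\cdot v_3=w\cdot v_5=2$ we get $w\cdot e_3=w\cdot e=-1$. From
$w\cdot y_j=0$ we get $w\cdot(f_j+g_j)=\pm2$. By \eqref{eq:v4}, $w\cdot v_4$ is
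$0$ or $-4$. This contradicts $w\cdot v_4=-2$, and so $u(K_m)=m+1$.
\end{proof}

The sequence $u(\#_nK)$ is subadditive in $n$, so the limit
$u_\infty(K)=\lim_{n\to\infty}u(\#_nK)/n$ exists and is at most $u(K)$.

\begin{corollary}\label{cor:stable}
For $m\geq3$ and $n\geq1$,
\[
nm\leq u(\#_nK_m)\leq n\,u(K_m)-\lfloor n/2\rfloor .
\]
In particular $m\leq u_\infty(K_m)\leq m+\frac12<u(K_m)$.
\end{corollary}

\begin{proof}
The lower bound comes from the signature. For the upper bound, unknot the
summands in pairs using Theorem~\ref{thm:self}.
\end{proof}


\section{More examples from Gordian adjacency}\label{sec:further}


A knot $K'$ is \emph{Gordian adjacent} to $K$ if some minimal unknotting
sequence for $K$ passes through $K'$. In that case every symbiont of $K'$ is a
symbiont of $K$ \cite[Lemma~4.1]{bh26}. So each $K_m$ with $m\geq3$ is a
symbiont of every knot to which $4_1$ is Gordian adjacent. Likewise each $J_k$,
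suitably mirrored, is a symbiont of every knot to which $5_1$ is Gordian
adjacent.

Let $\mathcal C$ be the set of knots to which $K_3$ or $\overline{K_3}$ is
Gordian adjacent, including these two knots. It is closed under mirroring, and
by Theorem~\ref{thm:km} it contains $K_m$ for all $m\geq3$.

\begin{corollary}\label{cor:clique}
Any two knots in $\mathcal C$, distinct or not, are symbionts. For every
$n\geq5$ there are infinitely many knots $K\in\mathcal C$ with $u(K)=n$, and
each of them satisfies $u(K\#K)<2u(K)$.
\end{corollary}

\begin{proof}
For the first claim, start from Theorem~\ref{thm:self} with both summands equal
to $K_3$ up to mirroring, and apply \cite[Lemma~4.1]{bh26} to each summand in
turn.

For the second we follow an argument from \cite{bh25}. The knots $K_n$ and
$K_{n-2}$ have unknotting numbers $n+1$ and $n-1$, and their Gordian distance is
two. Baader \cite{ba06} proved that any two knots at Gordian distance two have
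infinitely many common neighbors. A common neighbor $K$ of $K_n$ and $K_{n-2}$
has $u(K)=n$, so $K_{n-2}$ is Gordian adjacent to $K$. Since $n-2\geq3$, we
conclude that $K\in\mathcal C$.
\end{proof}


\section{What remains open}\label{sec:open}


The main open problem is still the conjecture of \cite{bh26} that every
non-trivial knot has a symbiont. By Gordian adjacency it would suffice to treat
knots with unknotting number one. Lemma~\ref{lem:sum} applies to every $s>0$, and
$s=3$ gives the summand $5_2$. However, the simplifications that follow the
second crossing change depend on the particular values $s=2$ and $s=\frac13$,
and we have found no analogue for $5_2$.

Our examples also leave two values undetermined. For $m\geq3$, the signature and
Theorems~\ref{thm:four} and~\ref{thm:self} give
\[
u(4_1\#K_m)\in\{m,m+1\},\qquad u(K_m\#K_m)\in\{2m,2m+1\}.
\]

\begin{question}
Is $u(4_1\#K_m)=m$ for some $m$?
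\end{question}

A positive answer would give a connected sum whose unknotting number is smaller
than that of one of its summands.

\begin{question}
Can $2u(K)-u(K\#K)$ be arbitrarily large? Is there a knot with $u(K)=2$ or $3$
that is its own symbiont?
\end{question}

For the first part, lower bounds are a serious obstacle. Additive invariants
cannot be sharp on such a knot, and Theorem~\ref{thm:owens} improves the
signature bound by only one.


\section{Numerical checks}\label{sec:verify}


The arithmetic in Section~\ref{sec:proofs} can be checked independently with
determinants; the proofs do not rely on this. Suppose that all labels of $G$ are
finite, and write them in lowest terms as $x_e=a_e/b_e$. Then
\[
\det L(G)=\Bigl|\,\prod_e b_e\ \sum_{T}\ \prod_{e\in T}x_e\Bigr|,
\]
where $T$ runs over the spanning trees of $G$. This number must be constant
along each chain of arrows, once any edge labelled $\infty$ has been contracted.

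For $4_1\#K_3$, with $t=-\frac{56}{17}$, the five knots in the unknotting
sequence have determinants
\[
535,\quad 63,\quad 661,\quad 175,\quad 1 .
\]
For $5_1\#9_{20}$, with $t=-\frac4{11}$, the four knots have determinants
\[
205,\quad 97,\quad 73,\quad 1 .
\]


\end{document}
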